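\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dg}{\mathbf{D}^{gr}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\bv}{\bar{v}}
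\newcommand{\slt}{\mathfrak{sl}_2}

\begin{document}
\title{Integrating categorical $\mathfrak{sl}_2$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate categorical actions of $\slt$ to categorical group actions. Given any 2-representation with bounded weights, we adjoin three short strands and obtain a triangulated category with the same Grothendieck group. On it, $\exp(\pm e)$ and $\exp(\pm f)$ lift to invertible complexes of divided powers. These generate an action of the braid group $B_3$ which lifts the action of $SL_2(\Z)$, and which is faithful whenever the latter is rationally nontrivial. The construction preserves finite-dimensionality and finite global dimension of algebras.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional representation of a Lie algebra integrates to the simply connected Lie group. For categorical representations \cite{CR,La1,KL,R} one piece of this statement is well understood: Weyl group elements lift to derived equivalences, given by Rickard complexes \cite{CR,CK}. The unipotent elements $\exp(e)$ and $\exp(f)$ are harder. They send a weight vector to a sum of vectors of different weights, while a 2-representation has no morphisms between different weights.

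Khovanov and Tian \cite{KT} proposed to supply such morphisms by adding a \emph{short strand} to the nilHecke algebras. They lifted $\exp(\mp f)$ to complexes of the form
$$\Big(\bigoplus_{n\ge0}F^{(n)}[-n],\,d\Big),\qquad \Big(\bigoplus_{n\ge0}F^{(n)},\,d\Big),$$
and found that their complexes are not invertible. They asked for invertible lifts \cite[Problem 1.1]{KT}, with a view to categorifying integral forms of Lie groups.

We carry out this program for $\slt$, including the passage to the group. Throughout, $\K$ is an algebraically closed field of any characteristic. Let $\cV=\bigoplus_\la\cV_\la$ be an additive $\K$-linear 2-representation of $\slt$ which is \emph{bounded}, that is, $\cV_\la=0$ for $|\la|\gg0$. We adjoin three short strands
$$v_1:P\ra FP,\qquad v_2:P\ra EP,\qquad v_3:P\ra FP$$
of cohomological degrees $0,1,0$. The result is a dg category $\cT=\cT(\cV)$ with zero differential, with the same objects as $\cV$, and with
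$$\Hom_{\cT}(P,Q)=\bigoplus_{a,b,c\ge0}\Hom_{\cV}(F^{(c)}E^{(b)}F^{(a)}P,Q)[-b].$$
Let $\D(\cV)$ be its triangulated hull. Recall that the braid group
$$B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$$
is the preimage of $SL_2(\Z)$ in the universal cover of $SL_2(\mathbb{R})$, with $\sigma_1\mapsto\exp(-e)$ and $\sigma_2\mapsto\exp(f)$.

\begin{thm}\label{thm main}
Let $\cV$ be a bounded 2-representation of $\slt$.
\begin{enumerate}
\item The functor $\cV\ra\D(\cV)$ induces an isomorphism from the split Grothendieck group $K_0(\cV)$ to $K_0(\D(\cV))$.
\item There are autoequivalences $\exp(-F)$, $\exp(-E)$ of $\D(\cV)$, with inverses $\exp(F)$, $\exp(E)$. In this order, they send $P\in\cV$ to twisted complexes
$$\bigoplus_n F^{(n)}P[-n],\qquad \bigoplus_n E^{(n)}P[n],\qquad \bigoplus_n F^{(n)}P,\qquad \bigoplus_n E^{(n)}P,$$
each with a differential given by one short strand.
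\item The assignment $\sigma_1\mapsto\exp(-E)$, $\sigma_2\mapsto\exp(F)$ extends to a homotopy coherent action of $B_3$, which lifts the action of $SL_2(\Z)$ on $K_0(\cV)$.
\item This action is faithful if $\slt$ acts nontrivially on $K_0(\cV)\otimes\mathbb{Q}$.
\end{enumerate}
\end{thm}

The theorem applies to the minimal categorifications of all irreducible representations. It also applies to the $\slt$-strings of blocks of symmetric groups, of cyclotomic Hecke algebras and of category $\mathcal{O}$ studied in \cite{CR}. In these examples everything stays finite-dimensional.

\begin{cor}\label{cor main}
Let $\cV$ be the category of finitely generated projective modules over a finite-dimensional algebra $A$, with a categorical $\slt$-action. Then $\cT(A)=\End_{\cT}(A)$ is a finite-dimensional split nilpotent extension of $A$.

Suppose that $A$ has finite global dimension, and let $\mathcal{C}=D^b(A\otimes A^{op})$. Then $\cT(A)$ has finite global dimension, and the triangulated hull $\mathcal{C}^e$ of the projective $\cT(A)$-bimodules is monoidal. There is a ring isomorphism $K_0(\mathcal{C}^e)\cong K_0(\mathcal{C})$, and $\exp(\pm F)$ are mutually inverse objects of $\mathcal{C}^e$ with classes $\exp(\pm[F])$.
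\end{cor}

This solves \cite[Problem 1.1]{KT} for the object $F$ of $\mathcal{C}$. We do not treat arbitrary objects of monoidal categories. In Section \ref{Sec dis} we lift the exponentials of all Chevalley generators of a Kac--Moody algebra at once, with no finiteness, and show that the analogue of Corollary \ref{cor main} fails for $\mathfrak{sl}_3$.

When $\cV$ is the minimal categorification of the two-dimensional representation, $\cT$ is the torus algebra of bordered Floer homology. Our action is then a graded version of the mapping class group action of Lipshitz, Ozsv\'ath and Thurston \cite{LOT}; see also \cite{HKK}. So $\D(\cV)$ can be viewed as a Fukaya category of the one-holed torus with coefficients in $\cV$. The strand algebras of \cite{MR,ADLSZ} suggested this picture, and $\cT$ is an iterated twisted tensor product of the kind studied by Orlov \cite{O}.

Earlier lifts of $SL_2(\Z)$-representations were made on particular categories, by Fourier--Mukai transforms \cite{M} or spherical twists \cite{KS,ST}. Braid groups also act, through $R$-matrices, on categorified tensor products \cite{W,DN,G}. These constructions do not start from an arbitrary 2-representation. The realization theorems of \cite{Le,RSW} produce categories with prescribed Grothendieck rings or groups, but without finiteness of Hom spaces.

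The main step in our proof is to identify the endomorphism category of the complexes $\exp(-E)P$ with $\cT$ itself. We find its size from Koszul duality and the Rickard complex. Its relations are then determined up to three polynomials, and the invariance of the intersection form of the torus shows that their product is $1$.

\section{The algebra}

\subsection{2-representations and a fixed point model}

Let $\cU$ be Lauda's idempotent complete 2-category \cite{La1}, which agrees with Rouquier's by \cite{B}. A 2-representation is a $\K$-linear 2-functor from $\cU$, with its grading forgotten, to additive categories. The functors $E$ and $F$ change weights by $2$ and $-2$. We treat even and odd weights separately, so all weights, and the integers $M,N$ below, have one fixed parity.

We write $\eta:1\ra EF$, $\epsilon:FE\ra1$ and $\eta':1\ra FE$, $\epsilon':EF\ra1$ for the two adjunctions. For $G=E,F$, let $G^\vee$ denote the other letter. Choose the sign of the crossing $\pa$ on $G^2$ so that $\pa x_1-x_2\pa=1$, where $x_1,x_2$ are the dots. The divided power $G^{(n)}\subset G^n$ is the common kernel of $\pa_1,\dots,\pa_{n-1}$. It is a direct summand, and $\pa_{w_0}$ identifies it with the quotient of $G^n$ by the images of the $\pa_l$. We call the inclusions $G^{(n+k)}\subset G^{(n)}G^{(k)}$ \emph{splits}.

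As in \cite{KT}, we use the involution $s=1-(x_1-x_2)\pa$ of $G^2$. Its rotations
\begin{align*}
\chi&=(\epsilon'FE)(EsE)(EF\eta'):EF\ra FE,\\
\chi'&=(\epsilon EF)(FsF)(FE\eta):FE\ra EF
\end{align*}
have degree $2$.

We check identities in the equivariant flag 2-representations \cite{La2}, extended to the field $\K(t_1,\dots,t_N)$. This gives a semisimple 2-representation $\cM_N$. Its simple objects $P_I$ are indexed by subsets $I\subset\{1,\dots,N\}$ and have weight $N-2|I|$, and
$$FP_I=\bigoplus_{i\notin I}P_{I\cup i},\qquad EP_I=\bigoplus_{i\in I}P_{I\setminus i}.$$
A word in $E,F$ thus gives a sum over paths with steps $F_i,E_i$, and 2-morphisms act on functions of paths. Put
$$t_{ij}=t_i-t_j,\qquad \pi_i(J)=\prod_{j\in J\setminus i}t_{ij}.$$
A dot on a step labelled $i$ acts by $t_i$, and $s$ exchanges two labels. On $P_I$, the components of $\eta,\epsilon,\eta',\epsilon'$ with label $i$ are
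$$\pi_i(I),\qquad \pi_i(I)^{-1},\qquad \pi_i(I^c),\qquad \pi_i(I^c)^{-1}.$$
Multiplying these out, the only nonzero matrix entries of $\chi$ and $\chi'$ are
\begin{equation}\label{eq chi}
\chi:E_jF_i\xrightarrow{\ t_{ji}\ }F_iE_j,\qquad \chi':F_iE_j\xrightarrow{\ t_{ij}\ }E_jF_i,\qquad i\neq j.
\end{equation}
The \emph{merges} $GG^{(n)}\ra G^{(n+1)}$ and $G^{(n)}G\ra G^{(n+1)}$ are products of $n$ crossings. We choose their signs so that they send a function $g$ to $J\mapsto\sum_{i\in J}g(i,J\setminus i)/\pi_i(J)$.

We use the nondegeneracy theorem in the following form; see \cite[Section 8]{La1}, \cite[Section 6]{KL} and \cite{BL}.

\smallskip
\noindent(ND) \emph{The space of 2-morphisms of a given degree between two given 1-morphisms of $\cU$ is finite-dimensional, and acts faithfully on $\cM_N$ for all large $N$.}
\smallskip

Moreover, $\End(G1_\la)$ is nonnegatively graded, with degree zero part $\K$.

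\begin{lemma}\label{lem poly}
Let $c$ be one of $s,\chi,\chi'$, and let $R$ be a 2-morphism with the same source and target. Suppose that on $\cM_N$ the matrix of $R$ is obtained by multiplying each nonzero entry of $c$ by some factor. Then these factors lie in $\K[t_1,\dots,t_N]$.
\end{lemma}
\begin{proof}
Before extension of scalars, the flag bimodule of a word consists of the polynomials in the dots and in the symmetric functions of the subsets on the path and of their complements. So $R$ sends the constant function $1$ to such a polynomial. This settles $c=s$.

For $c=\chi$, fix $I$ and $j\in I$. The value of $R(1)$ on $F_iE_j$ is $p(t_i)$, for a single polynomial $p$ over $\K[t_1,\dots,t_N]$ and all $i\in I^c\cup j$. By assumption $p(t_j)=0$, so $t_{ji}$ divides $p(t_i)$. The case of $\chi'$ is the same.
\end{proof}

\subsection{The definition of $\cT$}

Put $G_1=G_3=F$, $G_2=E$, and $c_{12}=\chi$, $c_{23}=\chi'$, $c_{13}=s$.

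\begin{defn}\label{def T}
The category $\cT=\cT(\cV)$ is generated over $\cV$ by morphisms $v_a:P\ra G_aP$ for $a=1,2,3$, natural in $P\in\cV$, subject to two groups of relations:

\noindent(1) Divided power relations: $\pa\circ v_av_a=0$.

\noindent(2) Commutation relations: $v_av_b=c_{ab}\circ v_bv_a$ for $a<b$.

\noindent Here $v_av_b$ is the composite $P\ra G_bP\ra G_aG_bP$.
\end{defn}

Diagrammatically, $v_a$ is a short strand of color $a$ placed to the left of all other strands. We grade $\cT$ by $\Z^3$, giving $v_a$ the $a$-th basis vector $\de_a$ as its \emph{multidegree}. A morphism of multidegree $m=(m_1,m_2,m_3)$ has cohomological degree $m_2$. Setting all $v_a$ to zero defines the \emph{augmentation} $\cT\ra\cV$.

\subsection{The basis}

\begin{prop}\label{prop basis}
The map $g\mapsto g\circ v_3^cv_2^bv_1^a$ induces an isomorphism
$$\Hom_\cV(F^{(c)}E^{(b)}F^{(a)}P,Q)\cong\Hom_\cT(P,Q)_{(a,b,c)}.$$
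\end{prop}
\begin{proof}
By the commutation relations, every morphism is a sum of morphisms $g\circ v_3^cv_2^bv_1^a$. By the divided power relations, such a morphism depends only on the restriction of $g$ to the divided powers. So the map is well defined and surjective.

The splits make $\Gamma_a=\bigoplus_nG_a^{(n)}$ a comonad. On $\cM_N$, each $c_{ab}$ kills a path with two equal labels, and otherwise exchanges the labels with a factor depending only on them. Hence the $c_{ab}$ satisfy the Yang--Baxter equation on $G_3G_2G_1$, and dots, $s$ and $\pa$ slide through them. By (ND) the same holds in $\cU$. So the $c_{ab}$ induce compatible distributive laws, and $\Gamma=\Gamma_3\Gamma_2\Gamma_1$ is a comonad. Its Kleisli category has Hom spaces $\Hom_\cV(\Gamma P,Q)$, and the projections $\Gamma\ra G_a$ satisfy the relations of Definition \ref{def T}. This gives a left inverse to our map.
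\end{proof}

As an example, $\cT(\cM_1)$ is the torus algebra $\mathsf{A}$, of dimension $8$. It has vertices $+,-$, arrows $\rho_1,\rho_3:+\ra-$ and $\rho_2:-\ra+$, and relations $\rho_1\rho_2=\rho_2\rho_3=0$.

In $\cT(\cM_N)$, let $\rho_a(i)$ be the component of $v_a$ with label $i$. For fixed $i$ these satisfy the relations of $\mathsf{A}$. For $i\ne j$ we have
$$\rho_a(i)\rho_{a+1}(j)=t_{ji}\,\rho_{a+1}(j)\rho_a(i),$$
and $\rho_a(i)$ commutes with $\rho_b(j)$ when $a-b$ is even. So $\cT(\cM_N)$ is $\mathsf{A}^{\otimes N}$ twisted by a 2-cocycle on the grading group $(\Z^3)^N$. For $p,q\in\mathsf{A}$ of multidegrees $m,n$,
\begin{equation}\label{eq twist}
p(i)q(j)=(-1)^{m_2n_2}\,\omega_{ij}(m,n)\,q(j)p(i),
\end{equation}
where $\omega_{ij}$ is the bicharacter with matrix
$$\big(\omega_{ij}(\de_a,\de_b)\big)=\begin{pmatrix}1&t_{ji}&1\\ t_{ij}^{-1}&-1&t_{ji}\\ 1&t_{ij}^{-1}&1\end{pmatrix}.$$
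Let $\Pi\subset\Z^3$ be the lattice with basis $\alpha=\de_1+\de_2$, $\beta=\de_2+\de_3$. It plays the role of the first homology of the torus. From the matrix we read off
\begin{equation}\label{eq det}
\omega_{ij}(m,n)=(-t_{ij}^2)^{\det(m,n)}\qquad\text{for }m,n\in\Pi.
\end{equation}

Bending a short strand gives $\bv_a:G_a^\vee P\ra G_aG_a^\vee P\ra P$. These morphisms satisfy
\begin{gather}
\bv_a\bv_a\pa=0,\qquad \bv_1\bv_2=-\bv_2\bv_1\chi',\qquad \bv_2\bv_3=-\bv_3\bv_2\chi,\qquad \bv_1\bv_3=-\bv_3\bv_1s,\label{eq bar}\\
v_1\bv_2=\bv_2\circ s\circ v_1.\label{eq mixed}
\end{gather}
Indeed, by Proposition \ref{prop basis} and (ND) it suffices to check them in $\cT(\cM_N)$. There the components of $\bv_a$ with source $P_I$ are $\rho_a(i)/\pi_i(I)$ for $a=1,3$ and $\rho_2(i)/\pi_i(I^c)$ for $a=2$, and the identities follow from the relations among the $\rho_a(i)$.

Let $\cV^*$ be the 2-representation obtained from $\cV^{op}$ by exchanging $E$ and $F$ and negating weights. Reversing arrows turns $s$ into $1-\pa(x_1-x_2)=-s$, and the maps $\chi,\chi'$ of $\cV^*$ are those of $\cV$. So \eqref{eq bar} gives a functor
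\begin{equation}\label{eq dual}
\cT(\cV^*)\ra\cT(\cV)^{op},\qquad (v_1,v_2,v_3)\mapsto(\bv_3,\pm\bv_2,\bv_1),
\end{equation}
where the sign alternates from one weight to the next. It is an isomorphism by Proposition \ref{prop basis} and adjunction. We call it the \emph{duality}.

\subsection{Twisted complexes}\label{Sec tw}

Let $\Tw\cT$ be the dg category of finite one-sided twisted complexes over $\cT$ \cite{BK}, and put $\D(\cV)=H^0(\Tw\cT)$. The map $K_0(\cV)\ra K_0(\D(\cV))$ is surjective by construction. The augmentation $\D(\cV)\ra K^b(\cV)$ gives a left inverse. This proves Theorem \ref{thm main}(1).

We mostly work in the multigraded version $\Dg$. It is built from objects $P\sh{m}$, $m\in\Z^3$, where the morphisms $P\sh{m}\ra Q\sh{n}$ are those of multidegree $n-m$. We write $\Hom^*$ for the total cohomology of a Hom complex.

\smallskip
\noindent{\bf Universal morphisms.}
Let $\cU_N$, $N\ge2$, be the quotient of $\cU$ by the weights $|\la|>N$. If the weights of $\cV$ lie in $[-N,N]$, each $P\in\cV_\la$ gives a morphism of 2-representations $\cU_N1_\la\ra\cV$, $G\mapsto GP$. So a twisted complex or a morphism over $\cT(\cU_N1_\la)$ yields one over $\cT(\cV)$, naturally in $P$. We call these \emph{universal}.

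For a universal complex $Z$, Proposition \ref{prop basis} gives $\Hom(Z(P),Q\sh{m})=\Hom_\cV(CP,Q)$, where $C$ is a bounded complex of 1-morphisms independent of $\cV$. Suppose that a universal morphism induces isomorphisms on $\Hom^*(-,Q\sh{m})$ for all $Q\in\cU_N1_\la$. By the Yoneda lemma it induces a homotopy equivalence of the complexes $C$. Hence it has the same property for all $\cV$.

\smallskip
\noindent{\bf The internal grading.}
The relations of $\cT$ are not homogeneous for the grading of $\cU$. They become so if the degree of $v_a$ on $P\sh{m}$ may depend on $m$ and on the weight of $P$. For instance, give $v_1,v_2,v_3$ the degrees $0,-2m_1,-2m_2$.

Any two such gradings differ by regrading the objects. Indeed, their difference is a 1-cocycle on a square complex with vertices $(\la,m)$, whose components are the slabs
$$\{m\in\Z^3:\ |\la_0-2(m_1-m_2+m_3)|\le N\}.$$
These are simply connected. A slab with three levels is the rhombus tiling of the plane, and in a thicker slab a loop can be pushed off the top level across squares. In the universal case, \emph{homogeneous} refers to this grading.

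\section{The complexes lifting exponentials}

\subsection{The complexes $K_a$ and $L_a$}

For $P\in\cV$ define twisted complexes
\begin{align*}
K_aP&=\big(P\ra G_aP\sh{\de_a}\ra G_a^{(2)}P\sh{2\de_a}\ra\cdots\big),\\
L_aP&=\big(\cdots\ra G_a^{\vee(2)}P\sh{-2\de_a}\ra G_a^\vee P\sh{-\de_a}\ra P\big).
\end{align*}
The differential of $K_a$ is $v_a$ followed by a merge, and that of $L_a$ is a split followed by $\bv_a$. They square to zero by the divided power relations. For $a=1,3$ the $n$-th term is shifted by $[-n]$ in $K_a$ and by $[n]$ in $L_a$. For $a=2$ there is no shift, since $v_2$ has degree one. Thus $K_3,L_1,L_2,K_2$ are the four complexes of Theorem \ref{thm main}(2). The duality exchanges $K_a$ and $L_{4-a}$. Both constructions extend to $P\in K^b(\cV)$.

\begin{lemma}\label{lem cube}
Let $B$ be a set of labels, and let $\phi_i,\psi_i$ be scalars for $i\in B$. On functions of subsets $J\subset B$ define
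$$(dg)(J)=\sum_{i\in J}\frac{\phi_i\,g(J\setminus i)}{\pi_i(J)},\qquad (hg)(J)=\sum_{i\in B\setminus J}\frac{\psi_i\,g(J\cup i)}{\pi_i(B\setminus J)}.$$
If $\phi_i\psi_i=p(t_i)$ for a monic polynomial $p$ of degree $|B|-1$, then $dh+hd=1$.
\end{lemma}
\begin{proof}
For $i\in J$ and $l\notin J$, the coefficient of $g((J\setminus i)\cup l)$ in $((dh+hd)g)(J)$ is
$$\frac{\phi_i\psi_l}{\pi_i(J)\,\pi_l(B\setminus J)}\Big(\frac1{t_{li}}+\frac1{t_{il}}\Big)=0.$$
The coefficient of $g(J)$ is $\sum_{i\in B}p(t_i)/\pi_i(B)=1$, by Lagrange interpolation.
\end{proof}

\begin{lemma}\label{lem koszul}
Let $m\in\Z^3$ with $m_a\neq0$.
\begin{enumerate}
\item If $m_b=0$ for all $b<a$, then $\Hom^*(K_aP,Q\sh{m})=0$.
\item If $m_b=0$ for all $b>a$, then $\Hom^*(P,L_aQ\sh{m})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality it suffices to prove (1), and we may assume $n=m_a>0$. By Proposition \ref{prop basis} the Hom complex is $\Hom_\cV(HCP,Q)$. Here $H$ is a fixed 1-morphism, and $C$ has terms $G_a^{(n-k)}G_a^{(k)}$. The differential of $C$ splits a strand off the left factor and merges it into the right one. Let $h$ move a strand in the other direction and put $n-1$ dots on it. On $\cM_N$ these are the maps of Lemma \ref{lem cube}, with $|B|=n$, $\phi_i=1$ and $\psi_i=t_i^{n-1}$. So $C$ is contractible by (ND).
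\end{proof}

\subsection{The Rickard complex}

In this subsection and the next, $K=K_1$, $L=L_1$ and $\cH_\la=K^b(\cV_\la)$. Let $\cA\subset\Dg$ be the triangulated subcategory generated by the objects $P\sh{n\de_1}$. The first coordinate of the multidegree of a morphism is determined by the other two and by the weights. We therefore omit shifts by multiples of $\de_1$ when working in $\cA$.

For $P\in\cV_\la$ and $Q\in\cV_{\la-2n}$ we have $\Hom(LP,Q)=\Hom_\cV(\Theta_nP,Q)$, where
$$\Theta_n=\big(\cdots\ra F^{(n+j+1)}E^{(j+1)}\ra F^{(n+j)}E^{(j)}\ra\cdots\big).$$
The differential consists of two splits and the cap $\epsilon$. For $n=\la$ this is a Rickard complex, which we denote by $\Theta:\cH_\la\ra\cH_{-\la}$.

\begin{lemma}\label{lem vanish}
Let $P\in\cH_\la$ and $Q\in\cH_\mu$. Then $\Hom^*(LP,Q)=0$ if $\la+\mu<0$, and $\Hom^*(P,KQ)=0$ if $\la+\mu>0$.
\end{lemma}
\begin{proof}
The strands $v_1$ and $v_3$ generate isomorphic categories over $\cV$, so the two claims are dual. For the first we show that $\Theta_n1_\la$ is contractible when $n>\la$. The homotopy inserts the cup $\eta'$ with $n-\la-1$ dots between the two divided powers, and merges its ends into them.

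Consider the component from $P_I$ to $P_{I'}$ in $\cM_N$. Put $B=I\cap I'$ and $O=(I\cup I')^c$, so that $|B|-|O|=n-\la$. The paths pass through $B\setminus J$ for $J\subset B$. The differential is the map $h$ of Lemma \ref{lem cube} with $\psi_i=1$. The homotopy has coefficients
$$\frac{t_i^{n-\la-1}\,\pi_i(B^c\cup J)}{\pi_i((I\setminus B)\cup J)\,\pi_i((I'\setminus B)\cup J)}=\frac{t_i^{n-\la-1}\pi_i(O)}{\pi_i(J)}.$$
The last numerator is monic of degree $|B|-1$ in $t_i$. Now apply Lemma \ref{lem cube} and (ND).
\end{proof}

Part (3) of the next proposition is known \cite{CR,CK,V}. It follows quickly from the other two parts, so we derive it in our conventions.

\begin{prop}\label{prop triangle}
Let $P\in\cH_\la$ and $Q\in\cH_\mu$.
\begin{enumerate}
\item $\Hom^*(LP,KQ)$ is $\Hom^*(\Theta P,Q)$ if $\mu=-\la$, and is zero otherwise.
\item The categories $L\cH_\nu$ for $\nu\le\la$ and the categories $K\cH_\nu$ for $\nu\ge-\la$ generate the same triangulated subcategory $\cA_\la$. The map $LP\ra K\Theta P$ given by (1) has its cone in $\cA_{\la-2}$.
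\item $\Theta$ is an equivalence, and $E\Theta P\cong\Theta FP[-1]$.
\end{enumerate}
\end{prop}
\begin{proof}
The terms of $LP$ have weights $\ge\la$ and those of $KQ$ have weights $\le\mu$. So (1) follows from Lemma \ref{lem vanish}.

By Lemma \ref{lem koszul}, both $\Hom^*(KP,Q)$ and $\Hom^*(P,LQ)$ vanish for $\la\neq\mu$, and equal $\Hom^*(P,Q)$ for $\la=\mu$. Hence $K$ is fully faithful on each $\cH_\nu$, and the images are semiorthogonal. They generate $\cA$, by induction on the weight. So every $Z\in\cA$ has a finite filtration with subquotients $K(Z^\nu)$, where $Z^\nu\in\cH_\nu$ represents $\Hom^*(Z,-)$ on $\cH_\nu$. In the same way $Z$ has a filtration with subquotients $L(Z_\nu)$, where $Z_\nu$ represents $\Hom^*(-,Z)$. Lemma \ref{lem vanish} says that $(LP)^\nu=0$ for $\nu<-\la$ and $(KQ)_\nu=0$ for $\nu>-\mu$. Since $(LP)^{-\la}=\Theta P$, we obtain (2).

Now $L$ and $K$ identify $\cH_\la$ and $\cH_{-\la}$ with $\cA_\la/\cA_{\la-2}$, and $L\cong K\Theta$ in this quotient. So $\Theta$ is an equivalence. By (1),
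$$\Hom^*(LP,Z)\cong\Hom^*(\Theta P,Z^{-\la})\qquad\text{for }Z\in\cA.$$
For $Z\in\cH_{2-\la}$ we have $Z^{-\la}=FZ$, and therefore $(LP)^{2-\la}\cong E\Theta P$. For $P'\in\cH_{\la-2}$ the same formula gives $\Hom^*(LP',LP)\cong\Hom^*(\Theta P',E\Theta P)$. On the other hand, Lemma \ref{lem koszul} gives
$$\Hom^*(LP',LP)\cong\Hom^*(EP'[1],P)\cong\Hom^*(\Theta P',\Theta FP[-1]).$$
The Yoneda lemma completes the proof.
\end{proof}

In the universal case these arguments apply equally with the internal grading, so all the isomorphisms can be taken homogeneous.

\subsection{The functor lifting $\exp(-e)$}

Define $\bar Y\in GL_3(\Z)$ by
$$\bar Y\de_1=2\de_1+\de_2,\qquad \bar Y\de_2=-\de_1,\qquad \bar Y\de_3=\de_3.$$
It acts on $\Pi$ by the transvection $\alpha\mapsto\alpha$, $\beta\mapsto\beta-\alpha$. Let $\cT'$ be the multigraded dg category with the objects of $\cV$ and with
$$\Hom_{\cT'}(P,Q)_m=\Hom(LP,LQ\sh{\bar Ym}).$$
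We show that $H^*\cT'\cong\cT$, by first finding generators and then their relations.

\begin{lemma}\label{lem gen}
Over $\cU_N$ there are homogeneous universal closed morphisms $v_a':P\ra G_aP$ in $\cT'$, with the same multidegree and cohomological degree as $v_a$, and direct summands $\Phi_a\subset F^a$ for $a\ge0$, such that:
\begin{enumerate}
\item $F^a$ is a sum of $a!$ shifted copies of $\Phi_a$;
\item $\pa\circ v_2'v_2'=0$;
\item $H^*\cT'$ vanishes in multidegrees outside $\Z^3_{\ge0}$, and $g\mapsto g\circ v_3'^cv_2'^bv_1'^a$ induces an isomorphism
$$\Hom_\cV(F^{(c)}E^{(b)}\Phi_aP,Q)[-b]\cong H^*\Hom_{\cT'}(P,Q)_{(a,b,c)}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1: The second strand.}
Let $v_2':LP\ra L(EP)$ be given by the splits $E^{(n+1)}P\ra E^{(n)}EP$, with sign $(-1)^n$. It is closed of degree one and satisfies (2). Let the weight of $Q$ exceed that of $P$ by $2b$. By Lemma \ref{lem koszul}, only the term $E^{(b)}P[b]$ of $LP$ contributes to $\Hom^*(LP,LQ)$. So this space is zero for $b<0$, and for $b\ge0$ composition with $v_2'^b$ gives
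\begin{equation}\label{eq two}
\Hom_\cV(E^{(b)}P,Q)[-b]\cong\Hom^*(LP,LQ).
\end{equation}

\noindent{\bf Step 2: The third strand.}
Define $\bv_3':L(EQ)\ra LQ\sh{\de_3}$ on the $n$-th term as $(-1)^n$ times
$$E^{(n)}EQ\cong EE^{(n)}Q\xrightarrow{\ \bv_3\ }E^{(n)}Q,$$
where the isomorphism is a product of maps $s$. It is closed by \eqref{eq bar}. Put $v_3'=\bv_3'\circ L(\eta)$. Applying Proposition \ref{prop basis} to each term, we see that for $Z\in\cA$ composition with $\bv_3'^c$ gives
\begin{equation}\label{eq three}
\Hom^*(Z,L(E^cQ))\big/\textstyle\sum_l\operatorname{im}\pa_l\ \cong\ \Hom^*(Z,LQ\sh{c\de_3}).
\end{equation}
Here we use that dividing a module over the nilHecke algebra $NH_c$ by the images of the $\pa_l$ is truncation by a primitive idempotent. It is therefore exact, and the module is a sum of $c!$ copies of its quotient.

\smallskip
\noindent{\bf Step 3: The first strand.}
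Extend $F$ to a functor $\mathbb{F}$ on the category generated by $\cV$ and $v_1$, by $\mathbb{F}(v_1)=s\circ v_1$, and then to $\cA$. Dots and crossings slide through $s$. So $\mathbb{F}$ is well defined, $NH_a$ acts on $\mathbb{F}^a$, and $\mathbb{F}KQ\cong K(FQ)$. By \eqref{eq mixed}, $\bv_2$ gives a natural map $\mathbb{F}W[-1]\ra W\sh{\de_2}$. As in Step 2, for $Z,W\in\cA$ composition with $\bv_2^a$ gives
\begin{equation}\label{eq F}
\Hom^*(Z,\mathbb{F}^aW[-a])\big/\textstyle\sum_l\operatorname{im}\pa_l\ \cong\ \Hom^*(Z,W\sh{a\de_2}).
\end{equation}

Take the universal object $P=1_\la$, and consider the functor
$$\Psi(W)=\Hom^*(LP,W\sh{\de_2})\cong\Hom^*(LP,\mathbb{F}W[-1]).$$
By Proposition \ref{prop triangle}, $\Psi(KQ)=0$ unless $Q$ has weight $2-\la$, and in that case
$$\Psi(KQ)\cong\Hom^*(\Theta P,FQ[-1])\cong\Hom^*(\Theta FP,Q)\cong\Hom^*(L(FP),KQ).$$
The identity of $\Theta FP$ gives an element of $\Psi(K\Theta FP)$. The cone of $L(FP)\ra K\Theta FP$ lies in $\cA_{\la-4}$, which $\Psi$ kills. So this element lifts to $\Psi(L(FP))$. Let $v_1'$ be a homogeneous cocycle representing the lift. Composition with $v_1'$ is an isomorphism $\Hom^*(L(FP),W)\ra\Psi(W)$ for all $W=KQ$, hence for all $W\in\cA$. By Section \ref{Sec tw} this remains true for all $\cV$ and $P$.

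Iterating, we obtain
$$\Hom^*(L(F^aP),W)\cong\Hom^*(LP,\mathbb{F}^aW[-a]).$$
By naturality of $\bv_2$, this isomorphism followed by \eqref{eq F} is composition with $\pm v_1'^a$. For $P=1_\la$, the Yoneda lemma shows that $NH_a$ acts on the left side through homogeneous endomorphisms of $F^a1_\la$. Let $\Phi_a$ be the image of the idempotent which computes the quotient in \eqref{eq F}. Then (1) holds, and composition with $v_1'^a$ gives
\begin{equation}\label{eq one}
\Hom^*(L(\Phi_aP),W)\cong\Hom^*(LP,W\sh{a\de_2}),
\end{equation}
first in the universal case and then in general.

Finally, $\bar Y(a,b,c)=(2a-b,a,c)$. The Hom complex is zero if $a<0$ or $c<0$. Otherwise (3) follows by applying \eqref{eq three}, \eqref{eq one} and \eqref{eq two}, in this order.
\end{proof}

\begin{lemma}\label{lem rel}
Fix $M$, and let $N$ be large. One can rescale $v_1'$ and $v_3'$ by nonzero scalars depending on the weight so that, over $\cU_M$, the classes of $v_1',v_2',v_3'$ satisfy the relations of Definition \ref{def T}.
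\end{lemma}
\begin{proof}
By Lemma \ref{lem gen} there are unique homogeneous 2-morphisms $R_{ab}$ of $\cU_N$ such that $v_a'v_b'=R_{ab}\circ v_b'v_a'$ in $H^*\cT'$ for $a<b$. We compute them on $\cM_N$.

For one label, $L$ fixes $+$ and sends $-$ to the cone $C$ of $\rho_1$. The cohomology of the endomorphism algebra of these two objects is again $\mathsf{A}$. Its generators are
$$\rho_1'=\rho_2\rho_1:+\ra+[1]\subset C,\qquad \rho_2':C\ra+,\qquad \rho_3'=\rho_3:+\ra-\subset C,$$
where $\rho_2'$ is the projection. Indeed $\rho_2'\rho_3'=0$, the product $\rho_1'\rho_2'$ is null-homotopic through $\rho_2$, and the eight remaining paths form a basis. As a morphism over $\mathsf{A}$, $\rho_a'$ has multidegree $\bar Y\de_a$.

For $N$ labels, recall that $\cT(\cM_N)$ is a cocycle twist of $\mathsf{A}^{\otimes N}$. Such a twist does not change the category of $(\Z^3)^N$-graded twisted complexes, and it twists their endomorphism algebras by the same cocycle. The complex $LP_I$ is a cube whose edges are nonzero multiples of the $\rho_1(i)$. After rescaling its vertices, it is the tensor product of copies of $C$ for $i\in I$ and of $+$ for $i\notin I$. By the K\"unneth formula, $H^*\cT'(\cM_N)$ is a twisted tensor product with generators $\rho_a'(i)$. They satisfy the relations of $\mathsf{A}$ for one label. For two labels they satisfy \eqref{eq twist}, with $\omega_{ij}$ evaluated at the multidegrees $\bar Y\de_a$ and the sign given by the cohomological degrees.

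By Lemma \ref{lem gen}(3), the components $v_a'(i)$ of $v_a'$ are nonzero multiples of the $\rho_a'(i)$. The multiples may depend on $I$. Fix $i\neq j$ and a subset $I_0$ containing neither, and consider the four objects $P_I$ with $I_0\subset I\subset I_0\cup\{i,j\}$. On them, $v_a'(i)$ and $v_b'(j)$ commute up to a nonzero factor. Let $g_{ab}$ be the ratio of this factor to the corresponding one for $\rho_a(i)$ and $\rho_b(j)$.

The products $v_2'(i)v_1'(i)$ and $v_3'(i)v_2'(i)$ are endomorphisms, so the unknown multiples cancel from their commutators with the same products for $j$. Their multidegrees are $\bar Y\alpha$ and $\bar Y\beta$. By \eqref{eq det}, $\bar Y$ preserves $\omega_{ij}$ on $\Pi$. So these commutators agree with those of $\rho_2\rho_1$ and $\rho_3\rho_2$. Expanding them, we get
\begin{equation}\label{eq g}
g_{12}\,g_{13}\,g_{22}\,g_{23}=1,\qquad g_{11}\,g_{12}\,g_{21}\,g_{22}=1,\qquad g_{22}\,g_{23}\,g_{32}\,g_{33}=1.
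\end{equation}
Also $g_{22}=1$ by Lemma \ref{lem gen}(2).

For $a<b$, the matrix of $R_{ab}$ is that of $c_{ab}$ with its entries multiplied by the factors $g_{ab}$. By Lemma \ref{lem poly}, $g_{12}$, $g_{13}$ and $g_{23}$ are polynomials. Their product is $1$, so they lie in $\K^\times$. By symmetry in the labels they depend only on $|I_0|$.

Multiplying $v_1'$ in weight $\la$ by $z_\la$ multiplies $R_{12}1_\la$ by $z_{\la+2}/z_\la$. So we can arrange $g_{12}=1$ for all $i,j,I_0$, and then also $g_{21}=1$. Rescaling $v_3'$ gives $g_{23}=g_{32}=1$ in the same way. Now \eqref{eq g} yields $g_{13}=g_{11}=g_{33}=1$.

Thus $R_{ab}$ and $c_{ab}$ agree on $\cM_N$. Both are homogeneous and act nontrivially, so they have the same degree. Next, $g_{11}=1$ says that $\pa\circ v_1'v_1'=0$ on $\cM_N$. By Lemma \ref{lem gen}(3) this relation is equivalent to $\pa\circ p=0$, where $p\in\End(F^2)$ is a degree zero projector onto $\Phi_2$. The relation $\pa\circ v_3'v_3'=0$ is already contained in Lemma \ref{lem gen}(3).

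The 2-morphisms $R_{ab}-c_{ab}$ and $\pa\circ p$ have degree $2$, $0$ or $-2$, act between words of length two, and vanish on $\cM_N$. Only finitely many such spaces of 2-morphisms occur in weights $|\la|\le M$. We choose $N$ at the outset so that (ND) applies to all of them. Then these 2-morphisms vanish in $\cU_M$.
\end{proof}

From now on fix $M\ge2$ such that the weights of $\cV$ lie in $[-M,M]$.

\begin{prop}\label{prop Y}
The functor $L_1$ on $\cV$ extends to an invertible quasi-functor $Y$ of $\Tw\cT$. It lifts to $\Dg$, where $Y(Z\sh{m})=Y(Z)\sh{\bar Ym}$.
\end{prop}
\begin{proof}
Lemma \ref{lem rel} gives a functor $\cT\ra H^*\cT'$ with $v_a\mapsto v_a'$. The relation $\pa\circ v_1'v_1'=0$ and Lemma \ref{lem gen}(3) show that $\Phi_a$ is a summand of $F^{(a)}$ in $\cU_M$. The graded 2-category $\cU_M$ is Krull--Schmidt, so $\Phi_a=F^{(a)}$ by Lemma \ref{lem gen}(1). Comparing with Proposition \ref{prop basis}, we see that $\cT\ra H^*\cT'$ is an isomorphism.

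In multidegree $m$, the cohomology of $\cT'$ is concentrated in degree $m_2$. Apply the truncation $\tau_{\le m_2}$ in each multidegree. This gives a dg subcategory $\tau\cT'$ and quasi-isomorphisms
\begin{equation}\label{eq roof}
\cT\cong H^*\cT'\longleftarrow\tau\cT'\longrightarrow\cT'.
\end{equation}
The objects $L_1P$ generate $\D(\cV)$, so $\Tw\cT'\ra\Tw\cT$ is a quasi-equivalence. Let $Y$ be the composite.
\end{proof}

We will need two further properties of $Y$. Diagram \eqref{eq roof} is 2-functorial in $\cV$, so $Y$ commutes with morphisms of 2-representations and with natural transformations between them. In the universal case the degrees of the $v_a'$ form an internal grading as in Section \ref{Sec tw}. So $Y$ preserves the internal grading, after regrading objects.

\subsection{The other three exponentials}

Apply Proposition \ref{prop Y} to $\cV^*$ and use the duality \eqref{eq dual}. We obtain an invertible quasi-functor $X$ which extends $K_3$ and has the same two properties. It acts on multidegrees by
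$$\bar X\de_1=\de_1,\qquad \bar X\de_2=-\de_3,\qquad \bar X\de_3=\de_2+2\de_3.$$

We find the inverses by mutations. Let $\cB\subset\Dg$ be the triangulated subcategory generated by a family of objects. We call $Z'$ the \emph{left mutation} of $Z$ through this family if $\Hom^*(\cB,Z')=0$ and there is a map $Z\ra Z'$ with cone in $\cB$. Right mutations are defined dually. A mutation is unique up to isomorphism when it exists, and equivalences preserve mutations. Let $P\in K^b(\cV)$. By Lemma \ref{lem koszul}, $L_aP$ is the left mutation of $P$ through the $\cV\sh{-n\de_a}$, and $K_aP$ is its right mutation through the $\cV\sh{n\de_a}$, where $n>0$.

\begin{lemma}\label{lem inv}
For $P\in K^b(\cV)$ we have $X^{-1}P\cong L_2P$ and $Y^{-1}P\cong K_2P$.
\end{lemma}
\begin{proof}
The object $X(L_2P)$ is the left mutation of $K_3P$ through the $K_3\cV\sh{n\de_3}$, $n>0$. These generate the same subcategory $\cB$ as the $\cV\sh{n\de_3}$, $n>0$. The projection $K_3P\ra P$ has cone in $\cB$, and $\Hom^*(\cB,P)=0$ for degree reasons. So $X(L_2P)\cong P$. The second claim is dual.
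\end{proof}

This proves Theorem \ref{thm main}(2), with $\exp(\mp F)=X^{\pm1}$ and $\exp(\mp E)=Y^{\pm1}$.

\section{The braid relation}

\subsection{The relation on objects}

Put $\sigma_1=Y$, $\sigma_2=X^{-1}$ and $r=\sigma_1\sigma_2$. On multidegrees, $r$ acts by
\begin{equation}\label{eq r}
\de_1\mapsto2\de_1+\de_2,\qquad \de_2\mapsto-2\de_1+\de_3,\qquad \de_3\mapsto\de_1.
\end{equation}
Both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ send $\de_1,\de_2,\de_3$ to $2\de_1+2\de_2+\de_3$, $-2\de_1-\de_2$, $\de_1$.

\begin{lemma}\label{lem obj}
For $P\in\cV_\la$ there is an isomorphism $\sigma_1\sigma_2\sigma_1P\cong\sigma_2\sigma_1\sigma_2P$ in $\Dg$. It is homogeneous in the universal case.
\end{lemma}
\begin{proof}
For $P'\in\cH_\nu$, the object $rP'=Y(L_2P')$ is the left mutation of $L_1P'$ through the $L_1\cV_{\nu-2n}\sh{n\de_1}$, $n>0$. By Proposition \ref{prop triangle}(1) and (2),
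\begin{equation}\label{eq rP}
rP'\cong K_1(\Theta P')\sh{\nu\de_1}.
\end{equation}
As $\Theta$ is an equivalence, \eqref{eq r} and \eqref{eq rP} show that $r$ maps $\cH_{\la+2k}\sh{-k\de_1}$ onto $K_1\cH_{-\la-2k}\sh{\la\de_1-k\de_2}$. Put $Q=\Theta P$. Up to the common shift $\sh{\la\de_1}$, we obtain two descriptions.
\begin{enumerate}
\item[(a)] $\sigma_1\sigma_2\sigma_1P=r(L_1P)$ is the left mutation of $K_1Q$ through the categories $K_1\cV_{-\la-2k}\sh{-k\de_2}$, $k>0$.
\item[(b)] $\sigma_2\sigma_1\sigma_2P=X^{-1}(K_1Q)$ is the right mutation of $L_2Q$ through the categories $L_2\cV_{-\la-2j}\sh{j\de_1}$, $j>0$.
\end{enumerate}
By \eqref{eq mixed}, the differential of $L_2$ defines a double complex
$$Z=\big(\cdots\ra\mathbb{F}^{(2)}K_1Q\sh{-2\de_2}\ra\mathbb{F}K_1Q\sh{-\de_2}\ra K_1Q\big).$$
Its rows are $K_1(F^{(k)}Q)\sh{-k\de_2}$ and its columns are $L_2(F^{(j)}Q)\sh{j\de_1}[-j]$. So there are maps $K_1Q\ra Z\ra L_2Q$ whose cones lie in the subcategories generated by the families in (a) and (b). Moreover, for all $Q',Q''\in K^b(\cV)$,
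$$\Hom^*\big(K_1Q'\sh{-k\de_2},\,L_2Q''\sh{j\de_1}\big)=0\qquad\text{if }(j,k)\neq(0,0).$$
This follows from Lemma \ref{lem koszul}(1) when $j\ne0$, and from Lemma \ref{lem koszul}(2) when $k\neq0$. Hence $Z$ is both the mutation in (a) and the mutation in (b). In the universal case the argument respects the internal grading.
\end{proof}

\subsection{The relation on functors}

A character of $\Z^3$ acts on $\cT$ by rescaling the short strands. If it is trivial on $\Pi$, it acts by conjugation with scalars depending on the weight. So the torus $\mathbb{T}=\Hom(\Pi,\K^\times)$ acts on $\cT$ up to isomorphism. The functors $\sigma_i$ normalize this action, through their action on $\Pi$.

\begin{proof}[Proof of Theorem \ref{thm main}(3)]
Let $\Omega=(\sigma_2\sigma_1\sigma_2)^{-1}\sigma_1\sigma_2\sigma_1$. It commutes with the shifts $\sh{m}$. Lemma \ref{lem obj} gives homogeneous isomorphisms $\Omega(1_\la)\cong1_\la$ over $\cU_M$. Evaluating them gives $\Omega P\cong P$, naturally in $P\in\cV$.

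So $\Omega$ induces a multigraded automorphism $\varphi$ of $\cT$ which is the identity on $\cV$. In multidegree $m$, the dg bimodule $\Hom(P,\Omega Q)$ has cohomology only in degree $m_2$. By truncation it is quasi-isomorphic to its cohomology. Hence $\Omega\cong\varphi$ as quasi-functors.

By Proposition \ref{prop basis}, $\varphi(v_a)=z_a\circ v_a$, where $z_a\in\End(G_a1_\la)$ is universal, homogeneous and invertible. So $z_a$ is a nonzero scalar, attached to a pair of adjacent weights. The commutation relations with $\chi$ and $\chi'$ show that $z_1z_2$ and $z_2z_3$ do not depend on the pair. Conjugating by scalars which depend on the weight, we can make $z_1=1$. Thus $\Omega$ is isomorphic to an element of $\mathbb{T}$, which does not depend on $\cV$.

It remains to remove this element. Replace $\sigma_i$ by $\tau_i\sigma_i$ with $\tau_i\in\mathbb{T}$. This does not change the values of $\sigma_i^{\pm1}$ on $\cV$, up to isomorphism. In the coordinates dual to $\alpha,\beta$, the functors $\sigma_1$ and $\sigma_2$ act on $\mathbb{T}$ by
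$$A_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad A_2=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$
In additive notation, the discrepancy between the two sides of the braid relation changes by
$$(1+A_1A_2-A_2)\tau_1-(1+A_2A_1-A_1)\tau_2=\begin{pmatrix}1&0\\1&0\end{pmatrix}\tau_1+\begin{pmatrix}0&1\\0&-1\end{pmatrix}\tau_2.$$
This map $\mathbb{T}^2\ra\mathbb{T}$ is onto, since $\K$ contains square roots. So for suitable $\tau_1,\tau_2$ the braid relation holds as an isomorphism of quasi-functors. We normalize $\exp(-E)$ and $\exp(F)$ in this way.

The presentation 2-complex of $B_3$ is aspherical, since there is one relator and it is not a proper power \cite{Ly}. Two autoequivalences and one such isomorphism therefore define a homotopy coherent action of $B_3$ on $\Tw\cT$. By part (2), $\sigma_1$ and $\sigma_2$ act on $K_0(\cV)$ by $\exp(-e)$ and $\exp(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(4)]
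A braid acting trivially on $K_0(\cV)$ maps to $\pm1\in SL_2(\Z)$, so it is a power of $r^3$. Choose $P\in\cV_\la$ such that $[FP]$ is not torsion. We show that $r^{3n}P\not\cong P$ for $n>0$.

The group $K_0(\Dg)$ is $K_0(\cV)[u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}]$, where $u_a$ is the shift $\sh{\de_a}$. For $Q\in\cV$,
$$[rQ]=\gamma(u_1)[Q],\qquad \gamma(u)=\exp(-u^{-1}e)\exp(uf)=\begin{pmatrix}0&-u^{-1}\\u&1\end{pmatrix}.$$
The action of $r$ is semilinear with respect to \eqref{eq r}, which modulo $2$ permutes $\de_1,\de_2,\de_3$ cyclically. At $(u_1,u_2,u_3)=(1,-1,-1)$ the class of $r^{3n}P$ is therefore
$$\big(\gamma(1)\gamma(-1)^2\big)^n[P]=\exp(-2nf)[P].$$
Its component of weight $\la-2$ is nonzero. The image of $r^{3n}P$ under the augmentation is a direct sum of complexes indexed by $\Z^3$, so one of them has a nonzero component of weight $\la-2$. The image of $P$ has no such component.
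\end{proof}

\section{Discussions}\label{Sec dis}

\noindent{\bf Finite-dimensional algebras.}

\begin{proof}[Proof of Corollary \ref{cor main}]
The first claim follows from Proposition \ref{prop basis}. Now let $A$ have finite global dimension. By the proof of Lemma \ref{lem koszul}, the complexes $K_1,K_2,K_3$ give finite graded projective resolutions of each algebra in the chain
$$\cT(A)\ra\cT(A)/(v_1)\ra\cT(A)/(v_1,v_2)\ra A$$
over the preceding one. So $\cT(A)$ has finite global dimension. Since $\K$ is algebraically closed, the same is true of $\cT(A)\otimes\cT(A)^{op}$.

Hence $\mathcal{C}^e$ contains all finite-dimensional graded bimodules, in particular the unit. It is closed under the derived tensor product. Filtering by total multidegree, we see that it contains every multigraded dg bimodule with finite-dimensional cohomology. This includes the bimodules of $X^{\pm1}$.

By the augmentation, $K_0(\mathcal{C}^e)$ is free on the indecomposable projective bimodules. The Euler form on the projective $\cT(A)$-modules is unimodular, because the simple modules have finite resolutions. So the action on $K_0(\cV)$ is a ring isomorphism $K_0(\mathcal{C}^e)\cong\End_\Z K_0(\cV)$. The same holds for $\mathcal{C}$. By Theorem \ref{thm main}(2), the class of $X^{\pm1}$ corresponds to $\exp(\mp[F])$.
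\end{proof}

\noindent{\bf Higher rank.}

The rank one actions can be amalgamated. Let $\cV$ be a 2-representation of a Kac--Moody algebra. Assume that its restriction to the $\slt$ of each simple root is a direct sum of bounded 2-representations. This holds for categorified integrable highest weight modules.

\begin{prop}\label{prop KM}
There is a pretriangulated dg category $\mathcal{W}$, with a faithful functor $\cV\ra H^0\mathcal{W}$ inducing an isomorphism on $K_0$, and an action of the free product $\mathbf{B}=\ast_iB_3$ over the simple roots. The generators of the $i$-th factor lift $\exp(-e_i)$ and $\exp(f_i)$.
\end{prop}
\begin{proof}
Consider the star-shaped graph of groups with the trivial group at the center and a copy of $B_3$ at each leaf. Put $\Tw\cV$ at the center. Put $\Tw\cT_i(\cV)$, with its $B_3$-action, at the $i$-th leaf. The inclusions define a $\mathbf{B}$-equivariant diagram on the Bass--Serre tree. Let $\mathcal{W}$ be its homotopy colimit in pretriangulated dg categories.

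Starting from one copy of $\Tw\cV$ and moving outward along the tree, we build $\mathcal{W}$ by successive pushouts along functors equivalent to $\Tw\cV\ra\Tw\cT_i(\cV)$. Each of these has a retraction, and its image generates the target. Both properties pass to pushouts and to transfinite composites. So $\Tw\cV\ra\mathcal{W}$ is faithful on cohomology and bijective on $K_0$. The last claim holds because $\Tw\cT_i(\cV)\ra\mathcal{W}$ is equivariant for the $i$-th factor.
\end{proof}

Thus every element of the group generated by the $\exp(e_i)$ and $\exp(f_i)$ lifts to an autoequivalence of one category. We have imposed no relations between different factors, and we make no finiteness claim about $\mathcal{W}$. Some loss is unavoidable.

\begin{prop}\label{prop obs}
Let $\D$ be an Ext-finite triangulated category with nonzero Euler form. Suppose that $K_0(\D)\otimes\mathbb{C}$ is a finite-dimensional irreducible representation of a simple Lie algebra, and that all $\exp(e_i)$ and $\exp(f_i)$ lift to autoequivalences of $\D$. Then the representation is self-dual.
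\end{prop}
\begin{proof}
The Euler form is invariant under these unipotent operators, hence under their logarithms. So it is a nonzero invariant bilinear form.
\end{proof}

In particular, for the vector representation of $\mathfrak{sl}_n$ with $n\ge3$, these exponentials cannot all be lifted over one finite-dimensional algebra of finite global dimension. We do not know whether Theorem \ref{thm main} has a finite-dimensional analogue for the other simple Lie algebras whose representations are all self-dual.

\end{document}
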